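# FLIPPED FLAVOURS WITHOUT ANSÄTZE: EXACT LIMITS ON BARYON DECAY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which lepton flavours can appear in baryon decay in minimal flipped $SU(5)$, with no assumption about the generation structure of its couplings. We derive a necessary and sufficient condition for a flavour composition to be compatible with a given light neutrino mass matrix and a given lower limit on the conjugate (right-handed) neutrino masses $M_i$. For $M_1\gtrsim10^6$ GeV it implies an accurate sum rule, which for a normal hierarchy prevents the $e^+$ and $\mu^+$ modes from being rotated away together. We also confine each flavour fraction to an explicit window around a measured neutrino mixing parameter. The leading term in its width, proportional to $m_um_t/\sqrt{M_1M_2}$, cannot be improved. Finally, we bound the yield of non-thermal, non-resonant leptogenesis, independently of the inflaton mass and of all phases. In this scenario the observed baryon asymmetry enforces the sum rule.

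## 1 Introduction

Grand Unified Theories offer a common origin for baryon decay, neutrino masses and the baryon asymmetry of the Universe. Neutrino mixing is now measured accurately [1], and a new generation of detectors is taking up the search for proton decay. It is therefore timely to ask how firmly a unified theory ties these phenomena together.

Flipped $SU(5)$ [2] is a good place to ask. Its baryon decays are dominated by vector boson exchange, and its neutrino Dirac masses equal those of the charge 2/3 quarks. Ellis, Lopez, Nanopoulos and Olive [3] showed that the quark flavours in baryon decay follow from the CKM matrix, but found that the lepton flavours depend on an undetermined unitary matrix. To connect this matrix with oscillations and baryogenesis, they adopted small-angle Ansätze.

Later predictions have rested on other Ansätze or on sampling. A scan over random singlet couplings gave $\Gamma(p\to\mu^+\pi^0)/\Gamma(p\to e^+\pi^0)\sim0.1$ for normal and $\sim23$ for inverted neutrino mass ordering [4]; see also [5]. Particular textures were studied in [6]. In a version with radiatively generated $\nu^c$ masses, the branching ratios have been constrained by perturbativity [7] and by numerical scans of thermal leptogenesis [8]. These studies do not tell us the full range of flavours that the theory permits.

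A useful clue comes from see-saw models with quark-like Dirac masses. There the lightest $\nu^c$ mass is generically $m_u^2$ divided by one element of the light neutrino mass matrix, and is much larger only near a zero of that element [9, 10]. Such analyses usually assume the left-handed rotation to be small. In flipped $SU(5)$ it need not be, but the column of it that matters is the one measured in baryon decay. We therefore treat this column as the unknown, and find its allowed values exactly.

In Section 2 we derive the necessary and sufficient condition on the lepton flavour. Next, in Section 3 we obtain explicit limits on the branching ratios and construct models that saturate them. Then, in Section 4 we show that the baryogenesis mechanism of [3] itself restricts the flavour. Section 5 contains our conclusions.

## 2 Flipped See-Saw Constraints

We work at tree level, with all masses evaluated at the unification scale. The superpotential couplings that concern us are

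$$
\lambda_2^{ij}F_i\bar f_j\bar h+\lambda_3^{ij}\bar f_il^c_jh+\lambda_6^{ia}F_i\bar H\phi_a+\mu_{ab}\phi_a\phi_b , \tag{1}
$$

where $F_i\ni(Q,d^c,\nu^c)$, $\bar f_i\ni(u^c,L)$, and the $\phi_a$ are singlets. When $\lambda_2$ is diagonal, $\bar f_k$ contains the $k$-th $u^c$ mass eigenstate and a lepton doublet $\tilde L_k$. The doublets of definite charged-lepton flavour are $L_\alpha=\sum_kW_{\alpha k}\tilde L_k$. Up to conventions, the unitary matrix $W$ is the $U_l$ of [3].

Only $\bar f_1$ takes part in nucleon decay, so the lepton flavour is specified by the first column $w$ of $W$. With $P_\alpha=|w_\alpha|^2$, one has [3, 4]

$$
\frac{\Gamma(p\to l_\alpha^+\pi^0)}{\Gamma(p\to\bar\nu\pi^+)}=\frac12|V_{ud}|^2\,\eta_\alpha P_\alpha ,\qquad \alpha=e,\mu . \tag{2}
$$

Here $\eta_e=1$ by isospin, and $\eta_\mu\simeq0.8$ for the hadronic matrix elements used in [4]. Since $P_e+P_\mu+P_\tau=1$, these two ratios measure all three fractions.

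The last two terms in (1) generate $\nu^c$ masses $M_1\le M_2\le M_3$. Let the flavour vector $d_j$ be the Dirac mass coupling of the $j$-th eigenstate. Absorbing a sign, the light neutrino mass matrix is

$$
m_\nu=\sum_j\frac{d_jd_j^T}{M_j},\qquad (d_1,d_2,d_3)=W^*DV,\qquad D={\rm diag}(m_u,m_c,m_t), \tag{3}
$$

with $V$ unitary. We write $m_\nu=U^*{\rm diag}(m_1,m_2,m_3)U^\dagger$, where $U$ is the lepton mixing matrix including Majorana phases. We always take $m_1\le m_2\le m_3$, so for inverted ordering our state 1 is the one usually called $\nu_3$.

Equation (3) implies

$$
A\equiv D^{-1}W^Tm_\nu WD^{-1}=V\,{\rm diag}(1/M_j)\,V^T . \tag{4}
$$

Because $\lambda_3$, $\lambda_6$ and $\mu$ are free, every pair $(m_\nu,W)$ defines a model, whose $1/M_j$ are the singular values of $A$. We place no upper limit on $M_3$, and understand $m_1=0$ as the limit $M_3\to\infty$. The product of the largest one or two singular values of a matrix is submultiplicative. Together with the determinant of (4), this gives

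$$
M_1\ge\frac{m_u^2}{m_3},\qquad M_1M_2\ge\frac{m_u^2m_c^2}{m_2m_3},\qquad M_1M_2M_3=\frac{m_u^2m_c^2m_t^2}{m_1m_2m_3}. \tag{5}
$$

Our task is to decide, for given $m_\nu$, $w$ and $M$, whether $W$ can be completed so that $M_1\ge M$. For any flavour vector $x$,

$$
x^Tm_\nu x=\sum_j\frac{(d_j^Tx)^2}{M_j},\qquad \sum_j|d_j^Tx|^2=x^\dagger Kx,\qquad K\equiv WD^2W^\dagger . \tag{6}
$$

Hence

$$
M_1\ge M\quad\Longleftrightarrow\quad |x^Tm_\nu x|\le x^\dagger Kx/M\quad\text{for all }x, \tag{7}
$$

where the converse follows by choosing $x$ with $d_j^Tx=\delta_{j1}$. As the phase of $x$ is free, the modulus may be replaced by the real part.

Set $(k_1,k_2,k_3)=(m_u^2,m_c^2,m_t^2)/M$. Then $K/M=k_1ww^\dagger+B$, where $B$ is a Hermitian form on the plane $w^\perp$ with eigenvalues $k_2,k_3$. Completing $W$ amounts to choosing the eigenvectors of $B$. We fix the phase of $w$ so that

$$
a\equiv w^Tm_\nu w\ge0 ,
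$$

and write $x=\xi w+y$ with $y\in w^\perp$ and $\ell(y)=w^Tm_\nu y$. Condition (7) becomes

$$
y^\dagger By\ \ge\ {\rm Re}\,(y^Tm_\nu y)+\left\{{\rm Re}\,[a\xi^2+2\xi\ell(y)]-k_1|\xi|^2\right\}. \tag{8}
$$

Taking $y=0$ shows that $a\le k_1$. If $a=k_1$, the braces are bounded above only when $\ell$ vanishes identically, and the terms containing $\ell$ below are then to be dropped. If $a<k_1$, the maximum of the braces over $\xi$ is

$$
\frac{({\rm Re}\,\ell)^2}{k_1-a}+\frac{({\rm Im}\,\ell)^2}{k_1+a}=\frac{k_1|\ell|^2+a\,{\rm Re}\,\ell^2}{k_1^2-a^2}.
$$

A quadratic form in two complex variables is a product of linear forms, so we may define $p$ and $q$ by

$$
y^Tm_\nu y+\frac{a\,\ell(y)^2}{k_1^2-a^2}=2\,p(y)\,q(y), \tag{9}
$$

taking $p=q=0$ if the left side vanishes identically. Using the freedom in the phase of $y$, (8) is equivalent to

$$
N(y)\equiv y^\dagger By-\frac{k_1|\ell(y)|^2}{k_1^2-a^2}\ \ge\ 2|p(y)q(y)|\quad\text{for all }y\in w^\perp . \tag{10}
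$$

We now show that (10) holds if and only if $N\ge\sigma|p|^2+|q|^2/\sigma$ for a single number $\sigma>0$. This is a two-generation relative of the parametrization in [11]. Sufficiency is the inequality of the arithmetic and geometric means.

For necessity, suppose first that $p$ and $q$ are independent, and use them as coordinates:

$$
N=N_1|p|^2+N_2|q|^2+2\,{\rm Re}(\beta p^*q).
$$

Varying their relative phase and size, we see that (10) requires $N_{1,2}>0$ and $\sqrt{N_1N_2}\ge1+|\beta|$. Choose $\sigma=\sqrt{N_1/N_2}$. The form $N-\sigma|p|^2-|q|^2/\sigma$ then has non-negative diagonal entries and determinant $(\sqrt{N_1N_2}-1)^2-|\beta|^2\ge0$, as required. If instead $q=\gamma p$ with $\gamma\ne0$, take $\sigma=|\gamma|$. The case $p=q=0$ is trivial.

We therefore need $B\ge Q_\sigma$ for some $\sigma$, where

$$
Q_\sigma=\frac{k_1|\ell|^2}{k_1^2-a^2}+\sigma|p|^2+\frac{|q|^2}{\sigma} \tag{11}
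$$

depends only on $m_\nu$, $w$, $M$ and $\sigma$. Let its eigenvalues be $Q_\sigma^-\le Q_\sigma^+$. By the min-max principle, $B\ge Q_\sigma$ implies $Q^-_\sigma\le k_2$ and $Q^+_\sigma\le k_3$. Conversely, these inequalities give $B\ge Q_\sigma$ if we take the last two columns of $W$ to be the eigenvectors of $Q_\sigma$.

This is our first result. *A model with light neutrino mass matrix $m_\nu$, baryon decay flavour $w$ and $M_1\ge M$ exists if and only if*

$$
a\le\frac{m_u^2}{M}\qquad\text{and, for some }\sigma>0,\qquad Q_\sigma^-\le\frac{m_c^2}{M},\quad Q_\sigma^+\le\frac{m_t^2}{M}, \tag{12}
$$

*with equality in the first condition allowed only for $\ell\equiv0$.* The trace and determinant of $Q_\sigma$ are linear in $\sigma$ and $1/\sigma$. The allowed ranges of $\sigma$ are thus delimited by the roots of two quadratic equations, $\det(Q_\sigma-k_{2,3})=0$, and no scan is needed.

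Over a wide range of $M$, only the first condition matters. To see this, write

$$
m_\nu w=a\,w^*+r\,n^*, \tag{13}
$$

with $n$ a unit vector in $w^\perp$ and $0\le r\le m_3$. Choose $n$ as the third column of $W$. Then $A_{11}=a/m_u^2$, $A_{12}=0$ and $A_{13}=r/m_um_t$, while the lower $2\times2$ block of $A$ has norm at most $m_3/m_c^2$. By the triangle inequality, the largest $M_1$ compatible with $w$ obeys

$$
\frac{a}{m_u^2}\ \le\ \frac1{M_1^{\max}(w)}\ \le\ \frac{a}{m_u^2}+\frac1{M_0},\qquad \frac1{M_0}\equiv\frac{m_3}{m_um_t}+\frac{m_3}{m_c^2}. \tag{14}
$$

Unlike the hierarchical estimate of [9], this remains valid when $a\to0$.

## 3 Baryon Decay Branching Ratios

We now turn these constraints into limits on the $P_\alpha$ that hold for any Majorana phases. For illustration we use the rounded unification-scale masses $m_u=0.5$ MeV, $m_c=0.25$ GeV and $m_t=90$ GeV (cf. [12]). The central oscillation parameters of [1] for normal ordering give $m_2=8.6$ meV and $m_3=50$ meV at small $m_1$, and

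$$
|U|=\begin{pmatrix}0.825&0.545&0.150\\0.323&0.653&0.685\\0.464&0.526&0.713\end{pmatrix}. \tag{15}
$$

With these inputs $M_0\simeq5\times10^8$ GeV. Our numbers neglect the running of $m_\nu$, whose flavour-universal part merely rescales the $M_i$.

Expanding $w=Uz$ in neutrino mass eigenstates, the first condition in (12) is the sum rule

$$
\Big|\sum_im_iz_i^2\Big|\ \le\ k\equiv\frac{m_u^2}{M_1}=0.25\ {\rm meV}\left(\frac{10^6\ {\rm GeV}}{M_1}\right). \tag{16}
$$

In particular $m_3|z_3|^2-m_1|z_1|^2-m_2|z_2|^2\le k$. For $0\le\lambda<1/m_2$, define the positive numbers

$$
(c_1,c_2,c_3)=(1-\lambda m_1,\ 1-\lambda m_2,\ 1+\lambda m_3),
$$

so that $\sum_ic_i|z_i|^2\le1+\lambda k$. Applying the Cauchy–Schwarz inequality to $w_\alpha=\sum_iU_{\alpha i}z_i$, we find

$$
P_\alpha\le(1+\lambda k)\left[\frac{|U_{\alpha1}|^2}{1-\lambda m_1}+\frac{|U_{\alpha2}|^2}{1-\lambda m_2}+\frac{|U_{\alpha3}|^2}{1+\lambda m_3}\right]. \tag{17}
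$$

Whenever $m_3|U_{\alpha3}|^2>m_1|U_{\alpha1}|^2+m_2|U_{\alpha2}|^2$, the bracket has an interior minimum below unity. That minimum is attained by an actual model. The stationarity condition says precisely that

$$
z\propto\big(|U_{\alpha1}|/c_1,\ |U_{\alpha2}|/c_2,\ i|U_{\alpha3}|/c_3\big)
$$

has $a=0$. For Majorana phases that align the three terms $U_{\alpha i}z_i$, this vector saturates the Cauchy–Schwarz inequality, and by (14) it allows $M_1\ge M_0$. Thus, for any lower limit on $M_1$ up to $M_0$, (17) is optimal to within the factor $1+\lambda k$.

For $m_1=0$ the minimum of the bracket is

$$
1-\frac{\left(\sqrt{m_3}\,|U_{\alpha3}|-\sqrt{m_2}\,|U_{\alpha2}|\right)^2}{m_2+m_3}.
$$

The most interesting case is $\alpha=\tau$, since $P_\tau=1$ would remove every charged-lepton mode. For normal ordering and $k\le0.15$ meV, that is $M_1\ge1.7\times10^6$ GeV, the choices $\lambda=0.029$ and $0.015\ {\rm meV}^{-1}$ give respectively

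$$
P_e+P_\mu\ge0.20\quad(m_1\to0),\qquad P_e+P_\mu\ge0.10\quad(m_1\le10\ {\rm meV}). \tag{18}
$$

Heavier conjugate neutrinos give much stronger limits. Let $E$ be the $3\times2$ matrix with rows $(d_j^Tw,\ d_j^Tn)$, with $n$ as in (13). The restriction of $m_\nu$ to the plane of $w$ and $n$ is $E^T{\rm diag}(1/M_j)E$. By (6), $E^\dagger E={\rm diag}(m_u^2,\ n^\dagger Kn)$, and $n^\dagger Kn\le m_t^2$. The Cauchy–Binet formula therefore gives

$$
\left|a\,n^Tm_\nu n-r^2\right|\le\frac{\det E^\dagger E}{M_1M_2}\le\rho^2,\qquad \rho\equiv\frac{m_um_t}{\sqrt{M_1M_2}}. \tag{19}
$$

In the mass basis, $a+|n^Tm_\nu n|\le\sum_im_i(|z_i|^2+|n_i|^2)$. The weights in parentheses are at most 1 and add up to 2, so this sum is at most $m_2+m_3$. It follows that

$$
m_2^2|z_2|^2+m_3^2|z_3|^2\le\|m_\nu w\|^2=a^2+r^2\le\rho^2+k(m_2+m_3). \tag{20}
$$

The sum rule (16) and the last relation in (5) also give

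$$
\Big|m_2|z_2|^2-m_3|z_3|^2\Big|\le k+m_1,\qquad m_1=\frac{\rho^2m_c^2}{m_2m_3M_3}. \tag{21}
$$

Eliminating $|z_3|$ or $|z_2|$ between (20) and (21), we obtain $|z_{2,3}|\le Z_{2,3}$, where

$$
\begin{aligned}
Z_2^2&=\frac{\rho^2\left[1+m_c^2/(m_2M_3)\right]+k(m_2+2m_3)}{m_2(m_2+m_3)},\\[4pt]
Z_3^2&=\frac{\rho^2\left[1+m_c^2/(m_3M_3)\right]+k(2m_2+m_3)}{m_3(m_2+m_3)}.
\end{aligned} \tag{22}
$$

This is our second result. *For arbitrary coupling matrices with $Z_2^2+Z_3^2\le1$,*

$$
|U_{\alpha1}|\sqrt{1-Z_2^2-Z_3^2}-\delta_\alpha\ \le\ \sqrt{P_\alpha}\ \le\ |U_{\alpha1}|+\delta_\alpha,\qquad \delta_\alpha\equiv|U_{\alpha2}|Z_2+|U_{\alpha3}|Z_3 . \tag{23}
$$

As the $\nu^c$ become heavy, the lepton emitted in baryon decay is forced to take the flavour composition of the lightest neutrino. No cancellation in the see-saw can prevent this.

The leading terms $\rho^2/[m_{2,3}(m_2+m_3)]$ in (22) cannot be reduced. To see this, take $m_1=0$ and work in the mass basis, with $e=(1,0,0)$ and $s=(0,\cos\varphi,i\sin\varphi)$. Choose the columns of $W$ to be

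$$
w=e\cos\theta+s\sin\theta,\qquad -e\sin\theta+s\cos\theta,\qquad t=(0,i\sin\varphi,\cos\varphi).
$$

Since $m_\nu e=0$, the non-zero singular values of $A$ are those of

$$
\begin{pmatrix}s^Tm_\nu s/b^2& s^Tm_\nu t/(b\,m_t)\\ s^Tm_\nu t/(b\,m_t)& t^Tm_\nu t/m_t^2\end{pmatrix},\qquad \frac1{b^2}=\frac{\sin^2\theta}{m_u^2}+\frac{\cos^2\theta}{m_c^2}. \tag{24}
$$

Its determinant has modulus $1/(M_1M_2)$, and its first entry has modulus at most $1/M_1$. Hence

$$
\sin^2\theta+\frac{m_u^2}{m_c^2}\cos^2\theta=\frac{\rho^2}{m_2m_3},\qquad \left|m_2\cos^2\varphi-m_3\sin^2\varphi\right|\le\frac{m_2m_3M_2}{m_t^2}. \tag{25}
$$

For $\sin\theta\gg m_u/m_c$ and $M_2\ll m_t^2/m_3\simeq10^{14}$ GeV, both $|z_2|=\sin\theta\cos\varphi$ and $|z_3|=\sin\theta\sin\varphi$ therefore reach the leading terms of (22).

This does not require a special mass ratio. At $s^Tm_\nu s=0$ one has $1/M_1-1/M_2=(m_3-m_2)/m_t^2$, at $\varphi=\pi/2$ one has $M_2/M_1=m_3m_t^2/(m_2b^2)$, and all intermediate ratios occur by continuity. Finally, the Majorana phase and the free phase of the massless state can align or oppose the three terms in $w_\alpha$. When the leading terms dominate, either end of (23) is thus attained, for any chosen $\alpha$, to first order in $Z_{2,3}$.

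Evaluating (23) for normal ordering, with $M_1\ge10^9$ GeV and $M_3\ge10^{12}$ GeV, gives:

| Lower limit on $\sqrt{M_1M_2}$ | $Z_2$ | $Z_3$ | $P_e$ | $P_\mu$ |
|---|---|---|---|---|
| $10^{10}$ GeV | 0.201 | 0.083 | 0.46 – 0.90 | 0.016 – 0.27 |
| $3\times10^{10}$ GeV | 0.067 | 0.028 | 0.61 – 0.75 | 0.067 – 0.15 |
| $10^{11}$ GeV | 0.021 | 0.009 | 0.65 – 0.71 | 0.091 – 0.118 |

These ranges omit the experimental errors, the largest of which is at present that on $|U_{\mu1}|$. For inverted ordering, the heavy masses of the first row give $P_e\le0.06$ and $0.45\le P_\mu\le0.64$, so the two orderings are already separated.

In the limit $Z_{2,3}\to0$, the $\mu^+/e^+$ ratio becomes about 0.12 for normal and 20 for inverted ordering. These are close to the values found by sampling in [4]. Equation (23) specifies when such values are compulsory and how large the departures can be.

The limits (16)–(23) do not depend on the singlets $\phi_a$ being much heavier than the $\nu^c$, or on their number. With more heavy neutral states, the sums in (6) simply run over all of them, and $K$ is unchanged. If $M_{1,2,3}$ denote the three lightest masses, the only change is that the Cauchy–Binet formula turns the expression for $m_1$ in (21) into an upper bound, which is all we used.

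## 4 Cosmological Baryogenesis

The constraints above are weak if $M_1$ is near its minimum, $m_u^2/m_3\simeq5\times10^3$ GeV. We now show that the baryogenesis mechanism of [3] excludes this possibility, whichever conjugate neutrino generates the asymmetry.

In this mechanism an inflaton of mass $m_\eta$ produces conjugate neutrinos. They decay promptly at a temperature $T_R$ below all their masses, and the asymmetry is not washed out. The baryon-to-entropy ratio is [13]

$$
|Y_B|=\frac{c_s}{\Delta}\,\frac{3T_R}{4m_\eta}\,\Big|\sum_i\mathcal N_i\epsilon_i\Big|,\qquad T_R\le M_1 . \tag{26}
$$

Here $c_s\le28/79$ is the sphaleron conversion factor, $\Delta\ge1$ is any later entropy dilution, and $\mathcal N_i$ is the mean number of $\nu^c_i$ per inflaton decay. We need only energy conservation, $\sum_i\mathcal N_iM_i\le m_\eta$. We assume $M_3\ge2M_2$, which excludes a resonance of the two heavier states, but assume nothing about $M_2/M_1$.

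Define $g_j=d_j/\sqrt{M_j}$, $G_{ij}=g_i^\dagger g_j$ and $J_{ij}={\rm Im}\,(G_{ij})^2$. The supersymmetric one-loop asymmetries, including vertex and self-energy graphs [14], can be written as

$$
|\epsilon_i|=\frac{M_iS_i}{8\pi v^2},\qquad S_i=\frac{1}{G_{ii}}\Big|\sum_{j\ne i}J_{ij}f_{ij}\Big|, \tag{27}
$$

where $v=\langle\bar h\rangle\simeq174$ GeV and

$$
f_{ij}=f(M_j^2/M_i^2),\qquad f(x)=\frac{2x}{x-1}+x\ln\Big(1+\frac1x\Big).
$$

Since $m_\nu=\sum_jg_jg_j^T$, we have $\sum_j(G_{ij})^2=g_i^\dagger m_\nu g_i^*$. This identity and the Cauchy–Schwarz inequality give

$$
\Big|\sum_{j\neq i}J_{ij}\Big|\le m_3G_{ii},\qquad |J_{ij}|\le G_{ii}G_{jj}.
$$

For distinct $i,j,l$, write $J_{ij}f_{ij}+J_{il}f_{il}=(J_{ij}+J_{il})f_{ij}+J_{il}(f_{il}-f_{ij})$. Then

$$
S_i\le m_3|f_{ij}|+G_{ll}\,|f_{il}-f_{ij}| . \tag{28}
$$

The first term is of Davidson–Ibarra type [15]. In a general see-saw the second can be much larger [16], but here the quark masses control it.

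Let $X=m_3M_1/m_u^2=m_3/k$, which is at least 1 by (5), and suppose that

$$
X\le X_c\equiv\frac{m_c}{\sqrt2\,m_u}\simeq350 . \tag{29}
$$

The second relation in (5) then gives $M_1/M_2\le X^2m_u^2/m_c^2\le1/2$. The whole spectrum is therefore non-degenerate, and (27) applies.

The vector $x$ with $d_j^Tx=\delta_{j1}$ has $\|x\|\le1/m_u$ by (6), and satisfies $m_\nu x=d_1/M_1$. Thus

$$
G_{11}=\frac{\|d_1\|^2}{M_1}\le\frac{m_3^2M_1}{m_u^2}=m_3X . \tag{30}
$$

Using $G_{33}\le m_t^2/M_3$ and the last relation in (5), we also have

$$
\frac{M_1}{M_2}\,G_{33}\le\frac{M_1^2\,m_1m_2m_3}{m_u^2m_c^2}\le m_3X^2\frac{m_u^2}{m_c^2}\le\frac{m_3}{2}. \tag{31}
$$

It remains to bound the loop function. For $x\ge4$, the inequalities $1-1/(2x)\le x\ln(1+1/x)\le1$ give

$$
0<f(x)-3\le\frac{2}{x-1}\le\frac{4}{3\sqrt x}\le\frac23 .
$$

For $x\le1/4$, the inequalities $\ln5\le\ln(1+1/x)\le1/\sqrt x$ give $-(8/3-\ln5)\,x\le f(x)\le\sqrt x-2x$, so that $|f|\le1/3$.

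Inserting these bounds in (28), with $(i,j,l)=(1,2,3)$, $(2,3,1)$ and $(3,2,1)$, we find

$$
S_1\le\frac{13}{3}m_3,\qquad S_2\le\Big(\frac{11}{3}+4X\Big)m_3,\qquad S_3\le\frac{1+2X}{3}\,m_3 . \tag{32}
$$

Each is at most $4(1+X)m_3$. When we substitute in (26) and use energy conservation, the inflaton mass cancels.

This is our third result. *Under the assumptions above, either $X>X_c$ or*

$$
|Y_B|\le\frac{21}{158\pi}\,\frac{m_u^2}{v^2}\,\frac{T_R}{\Delta\,M_1}\,X(1+X)\simeq3.5\times10^{-13}\,\frac{T_R}{\Delta\,M_1}\,X(1+X). \tag{33}
$$

Since $X\le m_3/a$, any flavour vector with $a\ge m_3/X_c$ obeys

$$
|Y_B|\le\frac{21}{158\pi}\,\frac{m_u^2}{v^2\Delta}\ \frac{m_3}{|w^Tm_\nu w|}\left(1+\frac{m_3}{|w^Tm_\nu w|}\right). \tag{34}
$$

This relates the baryon asymmetry, the light neutrino mass matrix and the flavour of baryon decay, and contains no heavy mass or mixing angle. A generic $w$, with $a\sim m_3$, falls short of the observed $Y_B=8.7\times10^{-11}$ by two orders of magnitude even without dilution.

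The observed value requires either $X>X_c$ or $X(1+X)\gtrsim250\,\Delta\,M_1/T_R$. For $m_3\simeq50$ meV this means:

- $k\le3.3$ meV in the most permissive case, $\Delta=1$ and $T_R=M_1$;
- $k\lesssim1$ meV if $T_R\le M_1/10$;
- $k<0.15$ meV for the thousandfold dilution envisaged in [3], since (33) then cannot be satisfied and $X>X_c$.

In the last case the limits (18) follow from baryogenesis, with no separate assumption about $M_1$.

Thermal leptogenesis from $\nu^c_1$ decays is more restrictive still, whenever the usual limit $M_1\gtrsim10^9\,\Delta$ GeV of [15] applies. For a hierarchical spectrum and $\Delta\gtrsim100$, it places the branching ratios within the last row of our table.

## 5 Summary and Outlook

We have found the exact range of lepton flavours allowed in flipped $SU(5)$ baryon decay, given the light neutrino mass matrix and a lower limit on the conjugate neutrino masses. The condition (12) is necessary and sufficient. The branching ratios obey the limits (17) and (23), whose leading terms are optimal. They range from a lower bound on the charged-lepton modes at $M_1\sim10^6$ GeV to narrow predictions at $\sqrt{M_1M_2}\sim10^{11}$ GeV. A measurement outside these ranges would set an upper limit on conjugate neutrino masses far beyond direct reach. Equation (34) supplies the link to baryogenesis without an Ansatz for any coupling matrix.

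These results concern the tree-level theory with dominant vector boson exchange. Precise comparisons with data will require flavour-dependent radiative corrections, and non-renormalizable operators that change the neutrino Dirac masses would need separate treatment. Further model input, such as the perturbativity limits of [7], can only narrow our ranges.

The cosmological bound does not cover a nearly degenerate $\nu^c_2$–$\nu^c_3$ pair. Nor does it cover histories with $T_R>M_1$, in which an asymmetry from the heavier states partly survives washout [8, 17]. The results of Sections 2 and 3 still hold there, and it would be interesting to find the counterpart of (34).
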